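\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\ubd}{BD^{*}}

\begin{document}

\title[Entropy and chaos in hereditary shifts: a short proof]{A short proof of the characterization of positive entropy and distributional chaos in hereditary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kwietniak's theorem that, for a hereditary shift, five properties are equivalent: positive topological entropy, failure of unique ergodicity, positive density of $1$'s in some point, DC2-chaos, and DC3-chaos. The point of positive density comes from shortest words with a prescribed surplus of $1$'s. The scrambled set is obtained from that point by a single formula: keep the $i$th symbol if the fractional part of $\sqrt{\log i}$ is less than a parameter $\theta$, and erase it otherwise. The same formula gives the equivalence of DC1-chaos and non-proximality.
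\end{abstract}

\maketitle

\section{Introduction}

A subshift over $\{0,\ldots,n-1\}$ is \emph{hereditary} if lowering any symbols in any of its points produces another of its points. The notion is due to Kerr and Li \cite{KerrLi}. Among the examples are the beta shifts of R\'enyi \cite{Renyi} and the spacing shifts of Lau and Zame \cite{LZ}.

Such a shift always contains the fixed point $\zero=000\ldots$, so one may ask whether it has
\begin{enumerate}
\item[I.] an invariant measure other than the point mass at $\zero$,
\item[II.] a minimal set other than $\{\zero\}$.
\end{enumerate}
The main result of Kwietniak \cite{Kw} identifies property I with positive topological entropy, with positive density (upper Banach or asymptotic) of $1$'s in some point, and with distributional chaos of type 2 or 3. We reprove it in full in Theorems \ref{thm:measures}, \ref{thm:entropy} and \ref{thm:dc2}, including the parts valid for arbitrary subshifts. Theorem \ref{thm:dc1} is the companion result of \cite{Kw}, which identifies property II with non-proximality and with distributional chaos of type 1.

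The main simplification concerns the scrambled set. In \cite{Kw} it is built by selecting a fast sequence of scales adapted to a given point, cutting the point into blocks at those scales, and erasing blocks according to an uncountable family of pairwise incomparable sets of indices. An auxiliary lemma then converts densities of sets into distribution functions. Alternatively, one can deduce DC2-chaos from the much deeper theorem of Downarowicz \cite{D} on general systems of positive entropy. Here the scrambled set is simply $\{x^\theta:0<\theta<1\}$, where
\begin{equation}\label{eq:mask}
x^\theta_i=\begin{cases}
x_i&\text{if the fractional part of $\sqrt{\log i}$ is less than $\theta$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The erased positions depend neither on the shift nor on the point, and one estimate (Lemma \ref{lem:mask}) serves for all three types of chaos. Erasing on long blocks is the idea of \cite{Kw}. Formula \eqref{eq:mask} is modelled on a construction of Konieczny, Kupsa and Kwietniak \cite{KKK}, who put an irrational rotation in the place of $\sqrt{\log i}$ to obtain arcs of ergodic measures. It is the slow growth of $\sqrt{\log i}$ that produces chaos.

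Formula \eqref{eq:mask} is applied to a point in which a symbol has the largest possible density. The existence of such a point (Lemma \ref{lem:point}) goes back to Ruzsa \cite{Ruzsa} and Peres \cite{Peres}; see also \cite{Ralston}. The combinatorial proofs in \cite{Kw,FKKL,Salo} argue by contradiction: they cut a long word into pieces of low density and estimate the remainder. We take a shortest word with a given surplus, so that no decomposition and no remainder appear. This is a form of the familiar device of starting at a minimum of the partial sums.

The other steps are standard and are written out. We use no ergodic theorem, no variational principle, and no result of \cite{Kw}. Two textbook facts on invariant measures, recalled below, are needed only for the conditions that mention measures.

\section{Notation and conventions}

Let $\N=\{1,2,\ldots\}$, fix $n\ge2$, and put $\Omega_n=\{0,\ldots,n-1\}^\N$. Logarithms are to base $2$. For $x\ne y$ in $\Omega_n$ let $\rho(x,y)=n^{-\min\{i\,:\,x_i\ne y_i\}}$, and let $\sigma$ be the left shift. Writing $x_{[i,j]}=x_i\ldots x_j$, we have for $j\ge0$ and $r\ge1$
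\begin{equation}\label{eq:metric}
\rho(\sigma^jx,\sigma^jy)<n^{-r}\iff x_{[j+1,j+r]}=y_{[j+1,j+r]}.
\end{equation}

Throughout, $X$ is a \emph{subshift}: a nonempty closed subset of $\Omega_n$ with $\sigma(X)\subset X$. It is \emph{hereditary} if it contains every $y\in\Omega_n$ lying coordinatewise below a point of $X$. The words occurring in points of $X$ form the language $\lang(X)$, and those of length $k$ form $\lang_k(X)$. The cylinder $[w]$ consists of the points of $X$ beginning with $w$; it is clopen, and nonempty for $w\in\lang(X)$. The \emph{topological entropy} is $h(X)=\lim_k\frac1k\log\#\lang_k(X)$.

The \emph{asymptotic density} of $A\subset\N$, when it exists, and its \emph{upper Banach density} are
\[
d(A)=\lim_{k\to\infty}\frac{\#(A\cap[1,k])}{k},\qquad
\ubd(A)=\limsup_{k\to\infty}\max_{m\ge0}\frac{\#(A\cap[m+1,m+k])}{k}.
\]
Let $|w|$ be the length of a word $w$ and $|w|_\alpha$ the number of occurrences of the symbol $\alpha$ in it. Put
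\[
\delta_k(\alpha)=\max_{w\in\lang_k(X)}|w|_\alpha,\qquad
\Delta_\alpha=\limsup_{k\to\infty}\frac{\delta_k(\alpha)}{k}.
\]

Measures are Borel probability measures on $X$. We use the following facts \cite[\S\S6.1--6.2]{W}.
\begin{enumerate}
\item[(M1)] For $x\in X$, the uniform distributions on $x,\sigma x,\ldots,\sigma^{k-1}x$ have a weak$^*$ limit point as $k\to\infty$, and every such limit point is invariant.
\item[(M2)] The invariant measures form a weak$^*$ compact convex set whose extreme points are the ergodic measures. By the Krein--Milman theorem, this set is the closed convex hull of the ergodic measures.
\end{enumerate}

\section{Topological entropy of hereditary subshifts}

Heredity is not needed until Theorem \ref{thm:entropy}.

\begin{lemma}\label{lem:point}
If $\Delta_\alpha>0$, then some $x\in X$ satisfies $d(\{i:x_i=\alpha\})=\Delta_\alpha$.
\end{lemma}

\begin{proof}
For an integer $M>1/\Delta_\alpha$, define the \emph{surplus} of a word by
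\[
s(w)=|w|_\alpha-(\Delta_\alpha-1/M)\,|w|.
\]
It is additive under concatenation and unbounded above on $\lang(X)$. Let $w^{(M)}$ be a shortest word in $\lang(X)$ with surplus at least $M$. Its length is at least $M$, as $s(w)\le|w|$. If $w^{(M)}=uv$ with $u$ nonempty, then $s(v)<M$ by minimality, and so $s(u)>0$.

Choose a point in each $[w^{(M)}]$, and let $x$ be a subsequential limit as $M\to\infty$. Each $x_{[1,k]}$ is a prefix of $w^{(M)}$ for arbitrarily large $M$. Hence $\Delta_\alpha k\le|x_{[1,k]}|_\alpha\le\delta_k(\alpha)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

The next proof is the usual generating function bound for a binomial tail.

\begin{lemma}\label{lem:count}
If $\Delta_\alpha=0$ for every $\alpha\ne0$, then $h(X)=0$.
\end{lemma}

\begin{proof}
A word in $\lang_k(X)$ has at most $m_k=\sum_{\alpha\ne0}\delta_k(\alpha)=o(k)$ nonzero symbols. For $0<z<1$, summing over all words of length $k$ gives
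\[
z^{m_k}\,\#\lang_k(X)\le\sum_{|w|=k}z^{k-|w|_0}=\bigl(1+(n-1)z\bigr)^k.
\]
Thus $h(X)\le\log(1+(n-1)z)$. Let $z\to0$.
\end{proof}

\begin{theorem}\label{thm:measures}
For a subshift $X$ and a symbol $\alpha$, the following are equivalent:
\begin{enumerate}
\item $\Delta_\alpha>0$;
\item $d(\{i:x_i=\alpha\})$ exists and is positive for some $x\in X$;
\item $\ubd(\{i:x_i=\alpha\})>0$ for some $x\in X$;
\item $\mu([\alpha])>0$ for some invariant measure $\mu$;
\item $\mu([\alpha])>0$ for some ergodic measure $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:point} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(1) hold by definition. The map $\mu\mapsto\mu([\alpha])$ is affine and weak$^*$ continuous, since $[\alpha]$ is clopen. So (M1) gives (2)$\Rightarrow$(4), and (M2) gives (4)$\Rightarrow$(5). Finally, (5)$\Rightarrow$(1) because an invariant measure satisfies
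\[
k\,\mu([\alpha])=\int|x_{[1,k]}|_\alpha\,d\mu(x)\le\delta_k(\alpha).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:entropy}
Consider the following properties of a subshift $X$:
\begin{enumerate}
\item[(a)] $h(X)>0$;
\item[(b)] the conditions of Theorem \ref{thm:measures} hold for some $\alpha\ne0$;
\item[(c)] the conditions of Theorem \ref{thm:measures} hold for $\alpha=1$;
\item[(d)] $X$ is not uniquely ergodic.
\end{enumerate}
Property \textup{(a)} always implies \textup{(b)}. If $X$ is hereditary, all four are equivalent.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:count}. Let $X$ be hereditary and $\alpha\ne0$. As in \cite{Kw}, replacing any selection of the $\alpha$'s in a word by $0$ shows that $\#\lang_k(X)\ge2^{\delta_k(\alpha)}$. Hence $h(X)\ge\Delta_\alpha$, and (b) implies (a). Replacing every $\alpha$ by $1$ shows that $\Delta_1\ge\Delta_\alpha$, so (b) and (c) are equivalent. Lastly, $\zero\in X$, and the point mass at $\zero$ is the only invariant measure vanishing on every $[\alpha]$ with $\alpha\ne0$. So (b) and (d) are equivalent.
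\end{proof}

\section{Distributional chaos in hereditary shifts}

For $x,y\in X$, let $F_{xy}(t)$ and $F^*_{xy}(t)$ be the lower and upper limits, as $k\to\infty$, of
\[
\Phi^k_{xy}(t)=\frac1k\,\#\{0\le j<k:\rho(\sigma^jx,\sigma^jy)<t\}.
\]
Both are nondecreasing in $t$ and vanish for $t\le0$. In the terminology of \cite{SS,BSS}, the pair $(x,y)$ is
\begin{itemize}
\item DC1 if $F^*_{xy}(t)=1$ for all $t>0$ and $F_{xy}(s)=0$ for some $s>0$;
\item DC2 if $F^*_{xy}(t)=1$ for all $t>0$ and $F_{xy}(s)<1$ for some $s>0$;
\item DC3 if $F_{xy}<F^*_{xy}$ throughout an interval of positive length.
\end{itemize}
A set is \emph{DC$i$-scrambled} if any two distinct points in it form a DC$i$ pair, and $X$ is \emph{DC$i$-chaotic} if it has an uncountable such subset. We call $X$ \emph{proximal} if $\liminf_j\rho(\sigma^jx,\sigma^jy)=0$ for all $x,y\in X$.

\begin{lemma}\label{lem:mask}
Let $X$ be hereditary and $x\in X$, and define $x^\theta\in X$ by \eqref{eq:mask}. If $0<\theta<\theta'<1$, then $u=x^\theta$ and $v=x^{\theta'}$ satisfy
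\[
F^*_{uv}(t)=1\quad\text{and}\quad F_{uv}(t)\le F^*_{x\zero}(t)\qquad\text{for all }t>0.
\]
Consequently $X$ is DC2-chaotic if $F^*_{x\zero}(s)<1$ for some $s>0$, and DC1-chaotic if $F^*_{x\zero}(s)=0$ for some $s>0$.
\end{lemma}

\begin{proof}
Fix $t>0$ and choose $r\ge1$ with $n^{-r}\le t$. Whether two points are at distance less than $t$ depends only on their first $r$ coordinates.

Let $0\le a<b\le1$. For large $m\in\N$, let $p_m,\ldots,q_m$ be the integers $i$ with
\[
m+a\le\sqrt{\log i}<m+b,\qquad\text{that is,}\qquad 2^{(m+a)^2}\le i<2^{(m+b)^2}.
\]
Then $p_m/q_m\to0$. So $[j+1,j+r]\subset[p_m,q_m]$ for all but at most $p_m+r=o(q_m)$ of the times $0\le j<q_m$.

For $(a,b)=(\theta',1)$, both $u$ and $v$ vanish on $[p_m,q_m]$. Hence $\Phi^{q_m}_{uv}(t)\to1$, and $F^*_{uv}(t)=1$.

For $(a,b)=(\theta,\theta')$, on $[p_m,q_m]$ the point $u$ vanishes and $v$ agrees with $x$. Hence $\Phi^{q_m}_{uv}(t)=\Phi^{q_m}_{x\zero}(t)+o(1)$, and $F_{uv}(t)\le F^*_{x\zero}(t)$.

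If $F^*_{x\zero}(s)<1$ with $s>0$, then $F_{uv}(s)<1$, and in particular $u\ne v$. So $\{x^\theta:0<\theta<1\}$ is uncountable and DC2-scrambled. It is DC1-scrambled if $F^*_{x\zero}(s)=0$.
\end{proof}

\begin{theorem}\label{thm:dc2}
For a hereditary subshift $X$, the following are equivalent:
\begin{enumerate}
\item $h(X)>0$;
\item $X$ is DC2-chaotic;
\item $X$ is DC3-chaotic;
\item $X$ has a DC2 pair;
\item $X$ has a DC3 pair;
\item $F_{xy}(t)<1$ for some $x,y\in X$ and $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Theorem \ref{thm:entropy}, some $\alpha\ne0$ has positive asymptotic density in some $x\in X$. Then $F^*_{x\zero}(1/n)<1$ by \eqref{eq:metric}, and Lemma \ref{lem:mask} gives (2).

A DC2 pair with $F_{xy}(s)<1$ has $F_{xy}<F^*_{xy}$ on $(0,s]$, so it is DC3. Therefore (2) implies (3)--(6), and each of (3)--(5) implies (6).

If (1) fails, then $\Delta_\alpha=0$ for all $\alpha\ne0$ by Theorem \ref{thm:entropy}. So for $x,y\in X$ the set $D=\{i:x_i\ne0\text{ or }y_i\ne0\}$ has density zero. By \eqref{eq:metric}, the times $j$ with $\rho(\sigma^jx,\sigma^jy)\ge n^{-r}$ lie in $(D-1)\cup\dots\cup(D-r)$. Thus $F_{xy}(n^{-r})=1$ for every $r$, and (6) fails.
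\end{proof}

For the last theorem, \cite{Kw} quotes the general fact that proximal systems have no DC1 pairs. We include the standard bounded gaps argument instead.

\begin{theorem}\label{thm:dc1}
For a hereditary subshift $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is DC1-chaotic;
\item $X$ has a DC1 pair;
\item $X$ is not proximal;
\item $X$ has a minimal set other than $\{\zero\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that, for some $r$, some $x\in X$ does not contain the word $0^r$. Then $\rho(\sigma^jx,\zero)\ge n^{-r}$ for all $j$. This gives (3), and also (4), since the orbit closure of $x$ contains a minimal set and misses $\zero$. Moreover $F^*_{x\zero}(n^{-r})=0$, so Lemma \ref{lem:mask} gives (1) and (2).

Otherwise every point contains every word $0^r$. Then $\zero$ lies in every orbit closure, and (4) fails. For each $r$ the open sets $\sigma^{-j}[0^r]$, $j\ge0$, cover $X$. By compactness there is $N(r)$ such that every word in $\lang_{N(r)}(X)$ contains $0^r$. Let $x,y\in X$. Any $N(N(r))$ consecutive coordinates include $N(r)$ consecutive ones where $x$ vanishes, and these include $r$ consecutive ones where $y$ vanishes too. So for every $r$ the times $j$ with $\rho(\sigma^jx,\sigma^jy)<n^{-r}$ occur with bounded gaps. Hence $X$ is proximal and $F_{xy}(t)>0$ for all $t>0$, so (1)--(3) fail.
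\end{proof}

\section{Final remarks}

The scrambled set is uniform. If $X$ is hereditary with $h(X)>0$, and $x$ is given by Lemma \ref{lem:point} for $\alpha=1$, then any two distinct points $u,v$ of $\{x^\theta:0<\theta<1\}$ satisfy $F_{uv}(1/n)\le1-\Delta_1$.

Except in condition (c) of Theorem \ref{thm:entropy}, heredity was used only to replace symbols by $0$. All the other statements therefore hold for subshifts closed under that operation, that is, for those having $0$ as a safe symbol. For the statements on entropy and measures, this extension was noted in \cite{KKK}.

\end{document}
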